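\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\ee{\mathbf e}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Uniqueness and Symmetry of Entire Large Solutions]{Uniqueness and Symmetry of Entire Large Solutions for Semilinear Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35J61, 35A02; Secondary 35B06, 35B40}
\keywords{Entire large solution; Keller-Osserman condition; uniqueness; radial symmetry}

\begin{abstract}
We study the solutions of $\Delta u=\rho(x)f(u)$ in $\R^D$ $(D\ge3)$ that tend to $+\infty$ at infinity. For every nondecreasing $f$ satisfying the Keller-Osserman condition, we prove that there is at most one, provided that near infinity $|x|^2\rho(x)$ is nonincreasing in a cone of directions around the radial one. The exponent $2$ cannot be lowered, and the cone cannot be reduced to its axis. For radial nonincreasing $\rho$ such that $|x|^\alpha\rho$ is eventually nonincreasing for some $\alpha>2$, we prove that all such solutions are radial, however $f\ge0$ oscillates. This answers, for large solutions, a question of Dupaigne, Ghergu, Goubet and Warnault.
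\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{els}
\Delta u=\rho(x)f(u),\quad u>0\qquad\text{in }\R^D\ (D\ge3),
\end{equation}
and with its \emph{entire large solutions} (ELS), those for which $u(x)\to+\infty$ as $|x|\to+\infty$.

For power nonlinearities, the classification of solutions is part of the prescribed scalar curvature problem, see K.-S. Cheng and W.-M. Ni \cite{cn}. For general $f$, ELS were constructed by A.V. Lair \cite{lair}, by D. Ye and F. Zhou \cite{yz}, and by L. Dupaigne, M. Ghergu, O. Goubet and G. Warnault \cite{dggw}. Uniqueness is often deduced from the exact growth rate of solutions, which calls for assumptions such as regular or rapid variation of $f$, see e.g. H. Wan \cite{wan}.

The results closest to ours are those of \cite{dggw}. For an arbitrary nondecreasing Keller-Osserman nonlinearity, uniqueness is obtained there when $\rho$ coincides near infinity with $|x|^{-\alpha}$, $\alpha>2$, or with a small radial perturbation of $|x|^{2-2D}$. Other weights, in particular those that are not radial near infinity, are treated under geometric conditions and the assumption that $\sqrt F$ is eventually convex, where $F'=f$. For the parallel problem of boundary blow-up in bounded domains, see \cite{cd,cdg,lmv} and the recent work of S. Kim \cite{kim}.

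Radial symmetry of ELS was studied by S. Taliaferro \cite{tal}, see also \cite{km}. In \cite{dggw} it is proved for eventually nondecreasing $f$, and the case of oscillating $f$ is left as a question. In a ball, a class of oscillating nonlinearities was handled by C. Cort\'azar, M. Elgueta and J. Garc\'ia-Meli\'an \cite{ceg}.

We always assume that $\rho\in C^1(\R^D)$ is positive and that $f\in C^1[0,+\infty)$ is nonnegative. The following conditions will be imposed where indicated.
\begin{itemize}
\item The nonlinearity is monotone and satisfies the condition of J.B. Keller \cite{K} and R. Osserman \cite{O}: with $F(t)=\int_0^tf$,
\begin{equation}\tag{$M_f$}
f(0)=0,\quad f>0\text{ on }(0,+\infty),\quad f'\ge0,\quad \int^{+\infty}\frac{dt}{\sqrt{F(t)}}<+\infty.
\end{equation}
\item The Newtonian potential of $\rho$ vanishes at infinity:
\begin{equation}\tag{$H_\rho$}
\lim_{|x|\to+\infty}\int_{\R^D}|x-y|^{2-D}\rho(y)\,dy=0.
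\end{equation}
For radial $\rho$, this means $\int^{+\infty}r\rho(r)\,dr<+\infty$.
\item The function $b(x)=|x|^2\rho(x)$ is nonincreasing in a cone of directions around $x$: for some $\kappa\in(0,1]$,
\begin{equation}\tag{$M_\rho$}
x\cdot\nabla b(x)\le-\kappa|x|\,|\nabla b(x)|\qquad\text{for large }|x|.
\end{equation}
For radial $\rho$, this says only that $r^2\rho(r)$ is eventually nonincreasing.
\end{itemize}

\section{Main results}

Our first theorem settles existence and uniqueness under $(M_\rho)$, with no convexity or regular variation of $f$.

\begin{theorem}\label{main}{\rm (Existence and uniqueness)}
Assume $(M_f)$ and $(M_\rho)$. If $(H_\rho)$ holds, then \eqref{els} has exactly one ELS. Otherwise it has none.
\end{theorem}

\begin{example}
Uniqueness holds for every $\rho$ that is homogeneous of degree $-\alpha<-2$ outside a ball. For the ellipsoidal weight $(x_1^2/a^2+|x'|^2)^{-\alpha/2}$, $0<a<1$, it is obtained in \cite[Example 2.19]{dggw} when $\alpha+2\le a^2(2D-2)$ and $\sqrt F$ is eventually convex. Both restrictions are now removed. The theorem also covers $\rho=|x|^{-2}g(N(x))$ near infinity, where $N>0$ is $C^1$ and homogeneous of degree one, and $g>0$ is any nonincreasing $C^1$ function. Thus $g$ may decay logarithmically, or alternate long plateaus with abrupt drops.
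\end{example}

Condition $(M_\rho)$ is sharp in both the radial and the angular variable.

\begin{theorem}\label{sharp}{\rm (Nonuniqueness)}
Let $D\ge3$. In each of the following cases there exist $f,\rho$ satisfying $(M_f)$ and $(H_\rho)$ with the stated properties.
\begin{enumerate}
\item[(i)] Given $\eps>0$: $\rho$ is radial, $r^{2-\eps}\rho(r)$ is decreasing for $r\ge1$, and there is a continuum of ELS whose differences do not tend to $0$ at infinity.
\item[(ii)] $f(t)=t^2$, the function $|x|^3\rho(x)$ is decreasing along every ray for $|x|\ge3$, and there are at least two ELS.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems 2.16 and 2.17 of \cite{dggw}, where $\sqrt F$ is convex, allow some weights that violate $(M_\rho)$, so they are not contained in Theorem \ref{main}. In our example for (i), $r^{2D-2}\rho$ is increasing for $r\ge1$. Hence convexity cannot be dropped from \cite[Theorem 2.16]{dggw}.
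\end{remark}

We turn to arbitrary $f\ge0$, for which uniqueness may fail. Neither monotonicity nor the Keller-Osserman condition is assumed in the next two statements.

\begin{theorem}\label{asym}{\rm (Asymptotic behavior)}
Assume that, for large $r=|x|$, $\rho$ is radial and $r^\alpha\rho(r)$ is nonincreasing, for some $\alpha>2$. Then any two ELS satisfy
$$u_1(x)-u_2(x)=o\big(|x|^{-(D-2)/2}\big)\qquad\text{as }|x|\to+\infty.$$
\end{theorem}

\begin{theorem}\label{sym}{\rm (Radial symmetry)}
In addition to the hypothesis of Theorem \ref{asym}, assume that $\rho$ is radial and nonincreasing in all of $\R^D$. Then every ELS is radial.
\end{theorem}

\begin{remark}
Theorem \ref{asym} extends to a whole class of weights the conclusion $u_1-u_2\to0$ of \cite[Theorems 2.11 and 2.15]{dggw}. By Theorem \ref{sharp}, it fails for $\alpha<2$. We do not treat $\alpha=2$ for nonmonotone $f$. Theorem \ref{sym} answers the question in \cite[Remark 2.14]{dggw} for ELS. For instance, the infinitely many ELS found there for $f(u)=u^2(1+\cos u)$ are all radial when $\rho$ is as in Theorem \ref{sym}.
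\end{remark}

Our proofs compare solutions at different points where they take the same value, so that the size of $f'$ plays no role. Section 3 shows that two ELS differ by at most a bounded dilation. Section 4 shows that no dilation is needed, which gives Theorem \ref{main}. Theorem \ref{sharp} is proved in Section 5, and Theorems \ref{asym} and \ref{sym} in Section 6. Appendix A states the known results that we use. Appendix B proves two maximum principles in doubled variables.

\section{Existence and a first comparison}

Set $d=D-2$. We identify $x=e^s\theta$ with the point $(s,\theta)=(s_x,\theta_x)$ of the cylinder $\mathcal C=\R\times S^{D-1}$, endowed with the product metric. Then \eqref{els} reads
$$Lu:=\Delta_{\mathcal C}u+d\,u_s=bf(u).$$
Let $A=1/\kappa$. We write $x+t\ee=(s_x+t,\theta_x)$, and
$$y\preceq x\quad\text{if}\quad s_x-s_y\ge A\dist(\theta_x,\theta_y).$$
By $(M_\rho)$, there is $s_0$ such that
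\begin{equation}\label{bmon}
b(x)\le b(y)\qquad\text{whenever }y\preceq x\text{ and }s_y\ge s_0.
\end{equation}

\begin{proposition}\label{lag}
Assume $(M_f)$ and $(M_\rho)$. An ELS exists if and only if $(H_\rho)$ holds. If $u,v$ are ELS, there is $\Lambda$ such that $u(x)\le v(y)$ and $s_y\ge s_0$ imply $s_x-s_y\le\Lambda$.
\end{proposition}

The proof rests on two lemmas about the problem
\begin{equation}\label{ode}
w''+w'=b(s)f(w),\qquad w>0,\quad w'>0,\quad w(+\infty)=+\infty.
\end{equation}
In these lemmas, $b$ is any positive nonincreasing $C^1$ function on a half-line, and $f$ satisfies $(M_f)$. Put
$$\Psi(T)=\int_T^{+\infty}\frac{dt}{f(t)},\qquad \Phi(T)=\int_0^{+\infty}\frac{dt}{\sqrt{2(F(T+t)-F(T))}}.$$
Both are finite for $T>0$ (for $\Psi$, see \cite[Lemma 1]{lair}), and $\Phi(+\infty)=0$ by dominated convergence.

\begin{lemma}\label{int}
If $w$ solves \eqref{ode}, then for all $s$ and all $h>0$,
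\begin{align}
\int_s^{+\infty}\min(b,h\sqrt b)&\le\Psi(w(s))+h\Phi(w(s)),\label{int1}\\
\Psi(w(s))&\le\int_s^{+\infty}b+\frac{w'(s)}{f(w(s))}.\label{int2}
\end{align}
In particular, $\int^{+\infty}b<+\infty$.
\end{lemma}

\begin{proof}
On $[s,+\infty)$, define
$$\chi=\min(1,h/\sqrt b),\quad G=h\sqrt{2(F(w)-F(w(s)))},\quad Y=\min(\chi w',G).$$
Since $\chi\le1$ is nondecreasing, $(\chi w')'\ge\chi bf(w)-w'$. Where $0<G<\chi w'$, we have $G'=h^2f(w)w'/G\ge h^2f(w)/\chi\ge\chi bf(w)$. Therefore $\chi b\le(w'+Y')/f(w)$ a.e. Now $Y\le G$, $Y(s)=G(s)$, and $1/f(w)$ is nonincreasing. An integration by parts gives, for every $\tau>s$,
$$\int_s^\tau\frac{Y'}{f(w)}\le\int_s^\tau\frac{G'}{f(w)}\le h\Phi(w(s)),$$
and \eqref{int1} follows. For \eqref{int2}, integrate $(w'/f(w))'\le b-w'/f(w)$.
\end{proof}

\begin{lemma}\label{odelag}
Let $w_1,w_2$ solve \eqref{ode}, and define $\sigma(s)$ for large $s$ by $w_1(\sigma(s))=w_2(s)$. Then $\eta(s)=\sigma(s)-s$ is bounded above.
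\end{lemma}

\begin{proof}
Set $q=w_2'$, $z=1/\sigma'=w_1'(\sigma)/q$, $g=bf(w_2)/q$ and $\zeta=\sqrt{b(\sigma)/b(s)}$. Then
\begin{equation}\label{z}
q'=(g-1)q,\qquad z'=g\Big(\frac{\zeta^2}z-z\Big)-(1-z).
\end{equation}
Suppose that $\eta$ is unbounded above. At some point, $\eta>0$ and $z<1$. As long as $\eta>0$ we have $\zeta\le1$, so $z'\le g(1-z^2)/z$ and $z$ cannot reach $1$. Thus, from that point on, $z<1$ and $\eta$ increases to $+\infty$.

\medskip
\noindent{\bf Step 1.} For large $s$, $z(s)\le\bar\zeta:=\max_{[s-4,s]}\zeta$.

Assume that $z(s)>\bar\zeta$ and let $a=s-4$. By \eqref{z}, $z'\le-(1-z)$ wherever $z\ge\zeta$. Hence $z>\bar\zeta$ on $[a,s]$, and $z(a)\ge1-e^{-4}$. On this interval,
$$\big(q(z-\bar\zeta)\big)'=q\big[g(\zeta^2/z-\bar\zeta)-(1-\bar\zeta)\big]\le-(1-\bar\zeta)q.$$
So $\int_a^sq\le q(a)$, and $q(a+t)\le q(a)/4$ for some $t\in[0,4]$.

The function $J(\tau)=e^\tau q(\tau)$ satisfies $J'=e^\tau bf(w_2)$. It increases to $+\infty$, because $w_2$ is unbounded. By \eqref{z}, $(J^2z^2)'\le2\zeta^2JJ'$. Once $\eta(\tau)\ge4$, the monotonicity of $b$ and $f$ gives
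$$\zeta^2(\tau)J'(\tau)=e^\tau b(\sigma(\tau))f(w_2(\tau))\le e^{-t}J'(\tau+t).$$
Integrating, we find, with $C$ independent of $s$,
$$J(a)^2z(a)^2\le C+2J(a)e^{-t}J(a+t)\le C+\tfrac12J(a)^2.$$
For large $a$, this contradicts $z(a)\ge1-e^{-4}$.

\medskip
\noindent{\bf Step 2.} The function $E(s)=\int_s^{\sigma(s)}\sqrt b$ satisfies $\liminf_{s\to+\infty}E(s)>0$.

Let $B=\sqrt{b(\sigma)}$, which is nonincreasing, and $R=z\sqrt b$. Then $-E'=(R-B)/z$, and $R(s)\le B(s-4)$ by Step 1. Where $R>B$, we have $z>\zeta$, hence $R'\le-(1-z)\sqrt b$. In particular, $\max(R,B)$ is nonincreasing. If $z\ge1/2$, then $-E'\le2(B(s-4)-B(s))$. If $z<1/2$ and $R>B$, then $-E'\le\sqrt b\le-2R'$. In all cases,
$$-E'\le2(B(s-4)-B(s))-2\big(\max(R,B)\big)'\quad\text{a.e.}$$
For large $a$ and $s\ge a$, it follows that $E(s)\ge E(a)-10B(a-4)$. On the other hand, $E(a)\ge\int_a^{\sigma(a-4)}\sqrt b\ge(\eta(a-4)-4)B(a-4)$. It suffices to take $\eta(a-4)>14$.

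\medskip
\noindent{\bf Step 3.} End of proof. Let $T=w_2(s)=w_1(\sigma)$ and $h=\sqrt{b(\sigma)}$. We apply \eqref{int1} to $w_2$ at $s$. Its left-hand side equals $hE(s)+\int_\sigma^{+\infty}b$. Using \eqref{int2} for $w_1$ at $\sigma$, we get
$$E(s)\le\Phi(T)+\frac{w_1'(\sigma)}{hf(T)}.$$
There are arbitrarily large $\sigma$ with $w_1'(\sigma)\le2b(\sigma)f(w_1(\sigma))$: otherwise $w_1''\le-w_1'/2$ eventually, and $w_1$ is bounded. Along these values, $E\le\Phi(T)+2h\to0$, contradicting Step 2.
\end{proof}

\subsection{Proof of Proposition \ref{lag}}
Under $(H_\rho)$, an ELS exists by Proposition \ref{min}. Conversely, let $u,v$ be ELS. Fix $\theta_0$ and set $b_0(s)=b(s,\theta_0)$. By \eqref{bmon}, there are positive radial $C^1$ weights $\rho_2\le\rho\le\rho_1$ such that $|x|^2\rho_1=b_0(s-A\pi)$ and $|x|^2\rho_2=b_0(s+A\pi)$ for large $s$.

The maximal solution for $\rho_2$ (Proposition \ref{max}) is radial and lies above $v$. Write it as $w_2(s+A\pi)$. For large $s$, $w_2''+dw_2'=b_0f(w_2)$, which takes the form \eqref{ode} after rescaling $s$. By Lemma \ref{int}, $\int^{+\infty}b_0<+\infty$. So $\rho_1$, and hence $\rho$, satisfies $(H_\rho)$.

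The minimal ELS for $\rho_1$ is radial and lies below $u$. Write it as $w_1(s-A\pi)$, so that $w_1$ solves the same equation as $w_2$ for large $s$. If $u(x)\le v(y)$, then $w_1(s_x-A\pi)\le w_2(s_y+A\pi)$, and Lemma \ref{odelag} bounds $s_x-s_y$ from above. \hfill\qed

\section{Uniqueness}

In this section, gradients, distances and balls refer to $\mathcal C$, and $L^*=\Delta_{\mathcal C}-d\,\partial_s$. We assume $(M_f)$, $(M_\rho)$ and $(H_\rho)$, and denote by $u$ the minimal ELS.

\begin{lemma}\label{cone}
For some $C_0>0$, the function $u-C_0e^{-ds}$ is nondecreasing for $\preceq$ on $\{s\ge s_0\}$.
\end{lemma}

\begin{proof}
By minimality, the solutions $u_\beta$ of Proposition \ref{min} increase to $u$ as $\beta\to+\infty$. In particular, they are bounded in $C^1_{loc}$. Let $P_\tau(s,\theta)=(s+\tau,O_\tau\theta)$, where $O_\tau$ is the rotation by the angle $\tau/A$ in an arbitrary fixed plane and $0<\tau<1$. Then $x\preceq P_\tau x$. By \eqref{bmon} and $Le^{-ds}=0$, the function $u_\beta\circ P_\tau+C\tau e^{-ds}$ is a supersolution on $\{s\ge s_0\}$, with limit $\beta$ at infinity. For $C$ independent of $\beta$, $\tau$ and the plane, it is at least $u_\beta$ on $\{s=s_0\}$, hence on $\{s\ge s_0\}$. Letting $\beta\to+\infty$ and then $\tau\to0$, we obtain $u_s-|\nabla_\theta u|/A\ge-Ce^{-ds}$. Take $C_0=C/d$.
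\end{proof}

\subsection{Proof of Theorem \ref{main}}
In view of Proposition \ref{lag}, we only have to exclude a second ELS $v\ge u$.

\medskip
\noindent{\bf Step 1.} Normalization.

The function $v-u$ is subharmonic. It is not a constant $c>0$, since $f(t+c)=f(t)$ for all large $t$ would make $f$ bounded. So it does not attain its supremum, and we can choose $s_1\ge s_0$ and $c$ such that
$$C_0e^{-ds_1}\le\max_{|x|\le e^{s_1}}(v-u)<c<\sup_{\R^D}(v-u).$$
On $\{s\ge s_1\}$, set
$$U=u+c-C_0e^{-ds},\qquad V=v-C_0e^{-ds}-c'e^{-ds/2},$$
where $c'>0$ is so small that $V>U$ somewhere. Then $U\ge u$, $V\le v$, $U$ is nondecreasing for $\preceq$, $U>V$ on $\{s=s_1\}$, and
\begin{equation}\label{UV}
0\le LU\le bf(U),\qquad LV>bf(V)\ \text{ where }V>0.
\end{equation}
Consider the closed set
$$\mathcal Z=\{(x,y):\ s_x\ge s_y\ge s_1,\ U(x)\le V(y)\}.$$
By Proposition \ref{lag}, $s_x-s_y$ is bounded on $\mathcal Z$. Also, $\mathcal Z$ contains a pair $(y+12h\ee,y)$ with $0<h<1$. We fix this $h$, and $K\ge1$ such that $K(1-\cos t)+h\ge At$ on $[0,\pi]$. Constants below may depend on $D,A,h,K$.

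\medskip
\noindent{\bf Step 2.} A two-point inequality.

Let $\varphi\ge0$ be a $C^2$ function with bounded first and second derivatives, such that $\varphi\to+\infty$ as $s\to+\infty$. For $\eps>0$, the function
$$\Theta_\eps(x,y)=s_x-s_y-K(1-\theta_x\cdot\theta_y)-\eps\varphi(x)$$
attains its maximum over $\mathcal Z$. Let $(x,y)$ be a maximum point. For small $\eps$ the maximum is at least $11h$, so the choice of $K$ gives
\begin{equation}\label{gap}
y\preceq x-10h\ee.
\end{equation}
Moreover $s_y>s_1$, for otherwise $V(y)<U(y)\le U(x)$. Consequently, $U(x')>V(y')$ for all nearby pairs with $\Theta_\eps(x',y')>\Theta_\eps(x,y)$, and $U(x)=V(y)=:T$. Put $\gamma=\eps|\nabla\varphi(x)|$. Lemma \ref{two} and \eqref{UV} provide $\mu\ge0$ such that $U_s(x)=\mu(1-\eps\varphi_s(x))$ and
\begin{equation}\label{key}
\big[(1-2\gamma)b(y)-b(x)\big]f(T)<\mu\big[\eps L^*\varphi(x)+C\gamma^2\big].
\end{equation}
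If $\Theta_0$ attained its supremum over $\mathcal Z$, the same argument would give $b(y)<b(x)$, contrary to \eqref{gap}. So it does not.

Finally, for small $\eps$, $\Theta_\eps(\cdot,y)$ has uniformly bounded Hessian and $s$-derivative at least $1/2$. Hence there is $r_0=r_0(h,K)>0$ such that
\begin{equation}\label{ball}
U\ge T\text{ in a ball of radius }r_0\text{ whose boundary contains }x.
\end{equation}

\medskip
\noindent{\bf Step 3.} There are points $z_k$ tending to infinity such that, with $\beta_k=b(z_k)$,
\begin{equation}\label{seed}
U_s(z_k)\le8\beta_kf(U(z_k)),\qquad b\le2\beta_k\ \text{ on }\{p:\ z_k-10h\ee\preceq p\}.
\end{equation}

Take $\varphi=s-s_1$. For small $\eps$, \eqref{key} yields
$$\big[(1-2\eps)b(y)-b(x)\big]f(T)<-\eps\mu/2.$$
Thus $b(y)\le2b(x)$. Since $b(y)\ge b(x)$, we also get $U_s(x)\le\mu\le4b(y)f(T)$. Together with \eqref{gap} and \eqref{bmon}, this is \eqref{seed} at the point $x$. These points tend to infinity as $\eps\to0$, because a limit of maximum points would maximize $\Theta_0$.

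\medskip
\noindent{\bf Step 4.} Let $(x,y)$ be a maximum point as in Step 2, for any $\varphi$ and small $\eps$. If $z_k+h\ee\preceq x$, then
\begin{equation}\label{grad}
U_s(x)\le C\beta_kf(T),
\end{equation}
with $C$ independent of $k$, $\varphi$ and $\eps$.

Write $z=z_k$, $\Xi=\beta_kf(T)$, and $\mathcal D=\{p:\ z-10h\ee\preceq p\preceq x\}$. In $\mathcal D$ we have $U\le T$, hence $0\le LU\le2\Xi$. The function $Z=U_s\ge0$ is a weak solution of $LZ=\partial_s(LU)$. By the Harnack inequality with right-hand side in divergence form \cite[Theorems 8.17 and 8.18]{gt},
$$\sup_{B_r}Z\le C_r\big(\inf_{B_r}Z+\Xi\big)\qquad\text{for small balls with }B_{4r}\subset\mathcal D.$$
By \eqref{seed}, $Z(z)\le8\Xi$. We claim that, for $0<\tau<h$,
\begin{equation}\label{chain}
Z(x-t\ee)\le C_\tau\Xi\qquad\text{for }\tau\le t\le h.
\end{equation}
Every $p$ with $z\preceq p\preceq x-\tau\ee$ is the center of a ball of radius $\tau/(2A)$ contained in $\mathcal D$. If $s_x-s_z\le2A\pi+h$, a chain of boundedly many balls along the geodesic from $z$ to $x-t\ee$ proves \eqref{chain}. Otherwise, all points $p$ of the slab $s_z+A\pi\le s\le s_x-h-A\pi$ satisfy $z\preceq p\preceq x-h\ee$. Chains starting at $z$ give $Z\le C\Xi$ on the first sphere of the slab. The spherical mean $\bar Z$ obeys $\bar Z'+d\bar Z\le2\Xi$ across the slab, so $Z\le C\Xi$ at some point of the last sphere. A chain from that point to $x-t\ee$ proves \eqref{chain}.

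Now let $Y=T-U(x-h\ee)\ge0$ and $r=\min(r_0,h/(6A))$. By \eqref{ball}, $U\ge T$ in a ball $B_r(a)$ with $x\in\partial B_r(a)$. Every $p\in B_{2r}(a)$ satisfies $x-h\ee\preceq p$. So in $B_{2r}(a)$ we have $T-U\le Y$, and $L(T-U)\ge-2\Xi$ wherever $U<T$. We compare $T-U$ in $B_{2r}(a)\setminus B_r(a)$ with a multiple of the Hopf barrier $e^{-Nr^2}-e^{-N\dist(\cdot,a)^2}$, $N$ large, and obtain
\begin{equation}\label{hopf}
T-U(x-\tau\ee)\le C_1(Y+\Xi)\tau\qquad\text{for }0<\tau\le r.
\end{equation}
Fix $\tau\le r$ with $C_1\tau\le1/2$. By \eqref{chain} and \eqref{hopf}, $Y\le\frac12(Y+\Xi)+hC_\tau\Xi$, that is, $Y\le C\Xi$. Dividing \eqref{hopf} by $\tau$ and letting $\tau\to0$ gives \eqref{grad}.

\medskip
\noindent{\bf Step 5.} Construction of a function $\varphi$ that varies only just beyond places where $b$ decreases.

We saw in Section 3 that $b\le b_0(s-A\pi)\to0$. For small $\lambda>0$, let
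$$\Gamma_\lambda(\theta)=\max\{s\ge s_1:\ b(s,\theta)\ge\lambda\}.$$
By \eqref{bmon}, $\Gamma_\lambda$ is $A$-Lipschitz. It increases to $+\infty$ uniformly as $\lambda\downarrow0$. Convolution with a fixed smooth kernel on the sphere gives functions $\tilde\Gamma_\lambda$ with $|\tilde\Gamma_\lambda-\Gamma_\lambda|\le h$, whose derivatives are bounded uniformly in $\lambda$. Put
$$\xi=\frac{s-\tilde\Gamma_\lambda(\theta)}h-4,\qquad W_\lambda=\{0<\xi<1\},\qquad\Sigma_k=\{\theta:\ \dist(\theta,\theta_{z_k})<h/A\}.$$
In $W_\lambda$ we have $3h<s-\Gamma_\lambda(\theta)<6h$. Also, $\Gamma_\lambda(\theta_{z_k})\ge s_{z_k}$ if $\lambda\le\beta_k$. Hence, for pairs in $\mathcal Z$ satisfying \eqref{gap},
\begin{align}
x\in W_\lambda&\ \Longrightarrow\ b(x)<\lambda\le b(y),\label{w1}\\
x\in W_\lambda,\ \lambda\le\beta_k,\ \theta_x\in\Sigma_k&\ \Longrightarrow\ z_k+h\ee\preceq x.\label{w2}
\end{align}

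Let $\omega_k$ be a smooth function on the sphere whose critical points all lie in $\Sigma_k$, for instance a coordinate function composed with a suitable diffeomorphism. We take the $\omega_k$ to be rotations of one another. In $W_\lambda$, set $\vartheta=1/(\xi(1-\xi))$ and $\psi=\vartheta+\omega_k(\theta)$. For $\theta\notin\Sigma_k$,
$$C|\nabla\psi|\ge|d\vartheta/d\xi|+|\nabla\omega_k|\ge\vartheta^2/C,\qquad|L^*\psi|\le C\vartheta^3.$$
So, for a large fixed $N$ and $\theta\notin\Sigma_k$,
$$L^*e^{-N\psi}=(N^2|\nabla\psi|^2-NL^*\psi)e^{-N\psi}\ge|\nabla e^{-N\psi}|+e^{-N\psi}.$$
Extended by zero outside $W_\lambda$, $e^{-N\psi}$ is smooth. Let $\chi$ be smooth, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,+\infty)$. For a large fixed $N'$, the function $\varphi_{k,\lambda}=\chi(\xi)-N'e^{-N\psi}$ satisfies
\begin{equation}\label{super}
L^*\varphi_{k,\lambda}\le-|\nabla\varphi_{k,\lambda}|\qquad\text{for }\theta\notin\Sigma_k.
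\end{equation}
It is bounded in $C^3$ uniformly in $k$ and $\lambda$, and its derivatives vanish outside $W_\lambda$.

After passing to a subsequence of $(z_k)$, the sets $\bigcup_{\beta_k/2\le\lambda\le\beta_k}W_\lambda$ lie in pairwise disjoint compact slabs, which tend to infinity. We define
$$\varphi=C+\sum_k\frac1{\beta_k}\int_{\beta_k/2}^{\beta_k}\varphi_{k,\lambda}\,d\lambda.$$
The $k$-th term equals $0$ before the $k$-th slab and $1/2$ after it. For large $C$, $\varphi$ is therefore admissible in Step 2.

\medskip
\noindent{\bf Step 6.} End of proof. Let $(x,y)$ be a maximum point for this $\varphi$ and a small $\eps>0$. The first and second derivatives of $\varphi$ cannot all vanish at $x$, by \eqref{key} and $b(y)\ge b(x)$. So $x$ lies in the $k$-th slab for some $k$, and
$$m:=\beta_k^{-1}\big|\{\lambda\in(\beta_k/2,\beta_k):\ x\in W_\lambda\}\big|>0.$$
We have $|\nabla\varphi(x)|+|L^*\varphi(x)|\le Cm$, and thus $\gamma\le C\eps m$. By \eqref{w1}, $b(y)-b(x)\ge m\beta_k$ and $b(x)\le\beta_k$. For small $\eps$, \eqref{key} gives
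$$\tfrac12m\beta_kf(T)<\mu\big[\eps L^*\varphi(x)+C\gamma^2\big].$$
If $\theta_x\notin\Sigma_k$, then by \eqref{super} the right-hand side is at most $\mu(-\gamma+C\gamma^2)\le0$. If $\theta_x\in\Sigma_k$, then \eqref{w2} and Step 4 give $\mu\le2U_s(x)\le C\beta_kf(T)$, so the right-hand side is at most $C\eps m\beta_kf(T)$. The constants do not depend on $k$ or $\eps$, and both cases are contradictory for small $\eps$. \hfill\qed

\section{Nonuniqueness}

\subsection{Proof of Theorem \ref{sharp}(i)}
We may assume that $\eps$ is small. For $0<a<\eps$, the function
$$f(t)=(D-1)\,t^{1+a}e^{-\eps\sin\ln t}$$
satisfies $(M_f)$. Let $u_0>0$ be smooth and radial, with $\Delta u_0>0$ and $u_0=|x|$ for $|x|\ge1$. It is an ELS for $\rho=\Delta u_0/f(u_0)$, and
$$\rho(r)=r^{-2-a}e^{\eps\sin\ln r}\qquad\text{for }r\ge1.$$
So $(H_\rho)$ holds and $r^{2-\eps}\rho$ is decreasing for $r\ge1$. For $s=\ln r\ge0$, a radial function $u=re^{y(s)}$ solves \eqref{els} if and only if
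\begin{equation}\label{per}
y''+Dy'+y'^2=(D-1)\big(e^{ay+\eps\sin s-\eps\sin(s+y)}-1\big).
\end{equation}
The linearization of this periodic equation at $y=0$ is
$$y''+Dy'=(D-1)(a-\eps\cos s)y.$$
For $a=\eps=0$, its Floquet multipliers are $1$ and $e^{-2\pi D}$. For $a=0$ and small $\eps>0$, the multiplier $\nu$ close to $1$ is real. It corresponds to a solution $y$ that is close to $1$ on $[0,2\pi]$, hence positive. Then $p=y'/y$ is $2\pi$-periodic and solves $p'+p^2+Dp=-(D-1)\eps\cos s$. Thus $p\not\equiv0$ and
$$D\ln\nu=D\int_0^{2\pi}p=-\int_0^{2\pi}p^2<0.$$
Both multipliers lie in $(0,1)$, and this persists for small $a>0$. By linearized stability, $y=0$ is asymptotically stable for \eqref{per}. Hence every radial solution with $u(0)$ close to $u_0(0)$ is entire and satisfies $u/|x|\to1$. Since $f$ is increasing, the absolute difference of two such solutions is a positive nondecreasing function of $r$. \hfill\qed

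\subsection{Proof of Theorem \ref{sharp}(ii)}
Let $g\ge0$ be smooth on the sphere, zero for $\theta_1\ge1/2$ and positive for $\theta_1\le1/4$. Take a smooth $\rho>0$ with
$$\rho=|x|^{-3}g(\theta)+e^{-|x|}\qquad\text{for }|x|\ge1.$$
It satisfies $(H_\rho)$ and has the stated monotonicity. Let $N>0$ be a smooth function that, for $|x|\ge1$, is homogeneous of degree one and equals $x_1$ where $\theta_1\ge1/4$. Then $\Delta N\le C\rho N^2$. So $CN$ is a supersolution, and the minimal ELS is $O(|x|)$.

Next, let $Q=4x_1^2-|x|^2$ and $k=2D$. Define $w=Q^k$ in the cone $\{\theta_1>1/2\}$ and $w=0$ elsewhere, so that $w\in C^2(\R^D)$. In the cone, $|\nabla Q|^2\ge4|x|^2$, $Q\Delta Q\ge-6D|x|^2$, and $\rho$ decays exponentially. Therefore, for some $c>0$,
$$\Delta w=kQ^{k-2}\big((k-1)|\nabla Q|^2+Q\Delta Q\big)\ge Q^{k-2}|x|^2\ge c\rho w^2.$$
The maximal solution lies above the minimal ELS and above the subsolution $cw$. It is thus an ELS that is not $O(|x|)$. \hfill\qed

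\section{Asymptotic behavior and symmetry}

In this section it is convenient to renormalize: $s=d\ln|x|$ and $b=|x|^2\rho/d^2$. For $s\ge s_0$, with $s_0$ large, the equation reads
$$u_{ss}+u_s+d^{-2}\Delta_\theta u=b(s)f(u),$$
and $e^{as}b(s)$ is nonincreasing, where $a=(\alpha-2)/d>0$.

\subsection{Proof of Theorem \ref{asym}}
Let $M(s)$ and $m(s)$ be the maximum and the minimum of $u_i(s,\theta)$ over $\theta$ and $i=1,2$. Then $M$ is locally semiconvex, $m$ is locally semiconcave, both tend to $+\infty$, and in the sense of measures
\begin{equation}\label{Mm}
M''+M'\ge bf(M),\qquad m''+m'\le bf(m).
\end{equation}
Indeed, the inequalities hold at points of twice differentiability, and the singular parts have the right sign. So $J=e^sM'$ (right derivative) is nondecreasing. Increasing $s_0$, we may assume that $J(s_0)>0$. As in \cite{cd,dggw}, we compare the two functions at equal heights. Define
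$$\sigma(s)=\max\{t\ge s:\ m(t)\le M(s)\},\qquad\eta(s)=\sigma(s)-s\ge0.$$
Then $m(\sigma(s))=M(s)$, and $\sigma$ is increasing.

\medskip
\noindent{\bf Step 1.} $\eta$ is nonincreasing.

Fix $s_1\ge s_0$, $\lambda>\eta(s_1)$, $0<\gamma<\min(1,a/2)$ and a small $\eps>0$. For $\mu\ge\lambda$, let
$$\psi_\mu(t)=-\gamma^{-1}\ln\big(e^{-\gamma(t-\mu)}+\eps\big)<t-\mu,\qquad I_\mu=\{t:\ \psi_\mu(t)\ge s_1\}.$$
The function $\psi=\psi_\mu$ satisfies $e^{-\gamma(t-\psi)}\le\psi'<1$ and $\psi''=-\gamma\psi'(1-\psi')$. In particular, $\psi'^2b(\psi)\ge b(t)$. So, on the half-line $I_\mu$, $M_\mu=M\circ\psi_\mu$ satisfies
\begin{equation}\label{strict}
M_\mu''+M_\mu'\ge bf(M_\mu)+(1-\gamma)\psi'(1-\psi')M'(\psi).
\end{equation}
The $M_\mu$ are uniformly bounded, so $m>M_\mu$ when $t$ or $\mu$ is large. The same holds at the endpoint of $I_\mu$, where $t>\sigma(s_1)$ and $M_\mu=M(s_1)$. Suppose that $m>M_\mu$ fails for some $\mu\ge\lambda$, and take the largest such $\mu$. Then $W=m-M_\mu\ge0$ has an interior zero. Near it, $W''+W'<0$ by \eqref{Mm} and \eqref{strict}, which is impossible.

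Letting $\eps\to0$, we obtain $m(s+\lambda)\ge M(s)$ for all $s>s_1$ and $\lambda>\eta(s_1)$. Since $M$ is strictly increasing, $\eta(s)\le\eta(s_1)$.

\medskip
\noindent{\bf Step 2.} There holds
\begin{equation}\label{flat}
\eta J^2\le Ce^s,\qquad\lim_{s\to+\infty}\eta(s)=0.
\end{equation}

By Step 1 and $m\circ\sigma=M$, the map $\sigma$ is locally bi-Lipschitz, with $\sigma'\le1$. The functions $q_1=m'(\sigma)$ and $q_2=M'$ have locally bounded variation, and $q_1\sigma'=q_2$. Thus $q_1\ge q_2>0$. Writing $f$ for $f(M(s))$, we deduce from \eqref{Mm} the inequalities between measures
$$(q_1^2/2)'\le(b(\sigma)f-q_1)q_2,\qquad(q_2^2/2)'\ge(b(s)f-q_2)q_2.$$
Let $P=(q_1^2-q_2^2)/2\ge0$ and $H=\eta e^\sigma b(\sigma)fq_2\ge0$. Since $P\sigma'\le(q_1-q_2)q_2$ and $b(s)-b(\sigma)\ge a\eta b(\sigma)$, we have $(e^\sigma P)'\le-aH$. So $H$ is integrable at infinity. As $\eta$ is nonincreasing, we also have $(\eta e^{2\sigma}q_1^2)'\le2e^\sigma H$. Hence $\eta e^{2\sigma}q_1^2\le Ce^\sigma$, and $\eta q_2^2\le Ce^{-s}$. This is the first claim. Since $M$ is unbounded,
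\begin{equation}\label{Jbig}
J(s)\ge e^{9s/10}\qquad\text{for some arbitrarily large }s.
\end{equation}
The second claim follows, by Step 1.

\medskip
\noindent{\bf Step 3.} End of proof. Every large $t$ is of the form $\sigma(s)$. For $s<\tau<t$ we have $\eta(\tau)\ge t-\tau$. By \eqref{flat},
$$M(t)-m(t)=\int_s^tM'(\tau)\,d\tau\le C\int_s^t\frac{e^{-\tau/2}\,d\tau}{\sqrt{t-\tau}}\le Ce^{-s/2}\sqrt{\eta(s)}=o(e^{-t/2}).$$
Since $e^{-t/2}=|x|^{-d/2}$, the theorem follows. \hfill\qed

\subsection{Proof of Theorem \ref{sym}}
We keep the above notation, with $u_1=u_2=u$.

\medskip
\noindent{\bf Step 1.} There are arbitrarily large $T$ such that $x\cdot\nabla u>0$ on $\{u=T\}$.

The function $J^{-1/2}$ is monotone and bounded. Apply the weak type inequality for the maximal function to its derivative, which is a finite measure. For all $s_*$ outside a set of finite measure,
\begin{equation}\label{good}
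|J^{-1/2}(s_*+t)-J^{-1/2}(s_*)|\le|t|\qquad\text{for }|t|\le1.
\end{equation}
The set $\{J\ge e^{4s/5}\}$ has infinite measure, since it contains $[s,9s/8]$ for each $s$ in \eqref{Jbig}. So there are arbitrarily large $s_*$ satisfying \eqref{good} and $j:=J(s_*)\ge e^{4s_*/5}$. Put
$$T=M(s_*),\qquad q=M'(s_*),\qquad h=j^{-5/8},\qquad\delta=j^{-1/8}.$$
For $|t|\le5h$, \eqref{good} and \eqref{flat} give
\begin{equation}\label{local}
J(s_*+t)=j\big(1+O(\delta|t|/h)\big),\qquad\eta(s_*+t)\le Cj^{-3/4}=C\delta h.
\end{equation}
In particular, $M'(s_*+t)=q(1+O(\delta))$. Since $M(s-C\delta h)\le u(s,\theta)\le M(s)$ for $|s-s_*|\le4h$, we get
$$u(s_*+t,\theta)=T+qt+O(\delta qh)\qquad\text{for }|t|\le4h.$$

Let $u(x_0)=T$. For large $T$, we have $s_*\le s_{x_0}\le s_*+C\delta h$. Set $e=x_0/|x_0|$ and
$$\tilde u(\xi)=\frac{u(x_0+h|x_0|\xi/d)-T}{qh}\qquad(|\xi|\le1).$$
Then $\tilde u(0)=0$ and $\tilde u=\xi\cdot e+O(\delta)$. Because $s_x\ge M^{-1}(u(x))$ and $b$ is nonincreasing,
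$$0\le\Delta\tilde u\le k(\tilde u),\qquad k(t):=\frac{2h}q\,b\big(M^{-1}(T+qht)\big)f(T+qht).$$
For $0<t\le2$, a change of variable, the inequality $bf(M)\le e^{-s}J'$ and \eqref{local} give
$$\int_{-t}^tk\le\frac2{q^2}\int_{s_*-2ht}^{s_*+2ht}bf(M)M'\,ds\le C\,\frac{J(s_*+2ht)-J(s_*-2ht)}j\le C\delta t.$$
By Lemma \ref{IL}, $\nabla\tilde u(0)=e+O(\delta)$, which proves the claim.

We fix such a $T$, so large that $\Omega=\{u<T\}$ contains the ball $\{s\le s_0\}$. Every ray from the origin crosses $\{u=T\}$ exactly once. Thus $\Omega$ is bounded, and
\begin{equation}\label{star}
u(\tau y)>T\qquad\text{for }y\notin\Omega,\ \tau>1.
\end{equation}

\medskip
\noindent{\bf Step 2.} Let $\Sigma\subset\R^D\setminus\Omega$ be closed, and let $G$ be an isometry of $\R^D$ with $|Gy|\ge|y|$ on $\Sigma$. If $u(\tau Gy)>u(y)$ for all $\tau>1$ and $y\in\partial\Sigma$, then this holds for all $\tau>1$ and $y\in\Sigma$.

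We use the sliding method of \cite{bn}, with dilations. The inequality holds whenever $d\ln\tau>\eta(s_y)$, and $\eta$ is bounded and tends to $0$. So, if it fails for some $\tau>1$, there is a largest such $\tau$. Then $W(y)=u(\tau Gy)-u(y)$ is nonnegative on $\Sigma$, and its zeros there form a nonempty compact subset of the interior of $\Sigma$. Since $\tau^2\rho(\tau Gy)\le\rho(y)$ and $f\ge0$, we have locally
$$\Delta W\le\rho(y)\big[f(u(\tau Gy))-f(u(y))\big]\le CW.$$
By the strong maximum principle the zero set is also open in $\R^D$, which is absurd.

With $G$ the identity and $\Sigma=\R^D\setminus\Omega$, we deduce from \eqref{star} that
\begin{equation}\label{ray}
u(\tau y)>u(y)\qquad\text{for }y\notin\Omega,\ \tau>1.
\end{equation}

\medskip
\noindent{\bf Step 3.} Moving planes \cite{gnn}. Fix a unit vector $e$. For $\lambda\ge0$, let $x^\lambda$ be the reflection of $x$ in the plane $\{x\cdot e=\lambda\}$. Set $W_\lambda(x)=u(x)-u(x^\lambda)$ on $H_\lambda=\{x\cdot e\ge\lambda\}$. We claim that
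\begin{equation}\label{reduce}
W_\lambda\ge0\text{ in }H_\lambda\cap\Omega\quad\Longrightarrow\quad W_\lambda\ge0\text{ in }H_\lambda.
\end{equation}
Let $\Sigma=\{y\cdot e\le\lambda\}\setminus\Omega$ and $Gy=y^\lambda$. The assumption in \eqref{reduce} implies $Gy\notin\Omega$ for $y\in\Sigma$. So the boundary condition of Step 2 holds, by \eqref{star} on $\partial\Omega$ and by \eqref{ray} on the plane. Letting $\tau\to1$, we obtain $W_\lambda(x)\ge0$ when $x^\lambda\notin\Omega$. If $x^\lambda\in\Omega$ and $x\notin\Omega$, the inequality is obvious. This proves \eqref{reduce}.

In particular, $W_\lambda\ge0$ for large $\lambda$. Let $\lambda_*\ge0$ be the least number such that $W_\lambda\ge0$ for all $\lambda\ge\lambda_*$, and suppose that $\lambda_*>0$. Since $\rho(x)\le\rho(x^{\lambda_*})$ in $H_{\lambda_*}$, we have $\Delta W_{\lambda_*}\le CW_{\lambda_*}$ locally.

If $W_{\lambda_*}\equiv0$, then $(\rho(x)-\rho(x^{\lambda_*}))f(u(x))\equiv0$. As $\rho$ is strictly decreasing near infinity, $f(t)=0$ for all large $t$. Then $u$ is harmonic near infinity and its spherical means are bounded, which is false. So $W_{\lambda_*}>0$ in the open half-space and, by Hopf's lemma, $\partial_eu>0$ on the plane. Since $\overline\Omega$ is compact, $W_\lambda\ge0$ in $H_\lambda\cap\Omega$ for $\lambda$ close to $\lambda_*$. By \eqref{reduce}, this contradicts the definition of $\lambda_*$. Hence $\lambda_*=0$ for every $e$, and $u$ is radial. \hfill\qed

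\appendix

\section{Minimal and maximal solutions}

\begin{proposition}[{\cite[Theorem 2.1]{dggw}}]\label{min}
Assume $(M_f)$ and $(H_\rho)$. For each $\beta\in(0,+\infty]$, \eqref{els} has a solution $u_\beta$ with limit $\beta$ at infinity, which lies below every positive supersolution whose lower limit at infinity is at least $\beta$.
\end{proposition}

The next statement is the classical consequence of the interior bound of \cite{K,O}. The solution in question is the decreasing limit of the minimal boundary blow-up solutions in the balls $B_n$.

\begin{proposition}\label{max}
Assume $(M_f)$. The equation $\Delta u=\rho f(u)$ has a nonnegative entire solution that lies above every nonnegative entire $C^2$ subsolution.
\end{proposition}

When $\rho$ is radial, these extremal solutions are invariant under rotations.

\section{Maximum principles in doubled variables}

The first lemma is in the spirit of the sup-convolutions with variable radius of L. Caffarelli \cite{caf}. We use the notation of Section 4. The positive curvature of the sphere absorbs the error produced by the drift.

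\begin{lemma}\label{two}
Let $U,V,\varphi$ be $C^2$, let $K\ge1$, and let
$$\Theta(x,y)=s_x-s_y-K(1-\theta_x\cdot\theta_y)-\varphi(x).$$
Assume that $(x,y)$ is a local minimum point of $U(x')-V(y')$ on $\{\Theta(x',y')\ge\Theta(x,y)\}$, and that $\gamma=|\nabla\varphi(x)|$ is smaller than a dimensional constant. Then there are $\mu\ge0$ and $\nu$ such that $|\nu-1|\le\gamma$, $U_s(x)=\mu(1-\varphi_s(x))$, and
$$\nu^2LV(y)-LU(x)\le\mu\big[L^*\varphi(x)+C(D)K\gamma^2\big].$$
\end{lemma}

\begin{proof}
Let $t=\dist(\theta_x,\theta_y)$. At $x$ and at $y$ we use orthonormal frames $e_0,\dots,e_{D-1}$, where $e_0=\partial_s$, $e_1$ is tangent to a minimizing geodesic from $\theta_y$ to $\theta_x$, and the other vectors are parallel along it. With $p=e_0-K\sin t\,e_1$, we have $\nabla_x\Theta=p-\nabla\varphi$ and $\nabla_y\Theta=-p$. The Hessian of $\theta_x\cdot\theta_y$ in the direction $(\xi,\zeta)$ equals
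$$-\cos t\sum_{i\ge1}(\xi_i-\zeta_i)^2+2(1-\cos t)\sum_{i\ge2}\xi_i\zeta_i.$$
By the Lagrange conditions, there is $\mu\ge0$ such that $\nabla U(x)=\mu(p-\nabla\varphi)$, $\nabla V(y)=\mu p$, and the Hessian of $U-V-\mu\Theta$ is nonnegative on $(\nabla\Theta)^\perp$.

Let $\nu=|p-\nabla\varphi|/|p|$. Since $|p|\ge1$, there is a matrix $N$, equal to $\nu$ times a rotation, with $N^Tp=p-\nabla\varphi$ and $|N-I|\le C\gamma$. The vectors $(e_i,Ne_i)$ are orthogonal to $\nabla\Theta$. Summing over them, and using $\sum_{i\ge2}N_{ii}\ge d/2$, we get
$$\Delta_{\mathcal C}U-\nu^2\Delta_{\mathcal C}V\ge\mu\big[dK(1-\cos t)-CK\gamma^2-\Delta_{\mathcal C}\varphi\big].$$
Next, $1-\nu^2=(2p\cdot\nabla\varphi-\gamma^2)/|p|^2$ and $\big|p/|p|^2-e_0\big|\le K\sin t$. Hence
$$d(U_s-\nu^2V_s)=d\mu(1-\nu^2-\varphi_s)\ge d\mu\big[\varphi_s-2\gamma K\sin t-\gamma^2\big].$$
We add the two inequalities, and conclude by means of
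$$1-\cos t-2\gamma\sin t\ge\tfrac12\sin^2t-2\gamma\sin t\ge-2\gamma^2.\qedhere$$
\end{proof}

The second lemma uses the method of H. Ishii and P.-L. Lions \cite{il}. It requires only an integral bound on the nonlinearity.

\begin{lemma}\label{IL}
Let $e$ be a unit vector, and let $k\ge0$ be continuous on $[-2,2]$, with $\int_{-t}^tk\le\delta t$ for $0\le t\le2$. Let $u\in C^2(\overline B_1)$ satisfy
$$u(0)=0,\qquad|u-x\cdot e|\le\delta,\qquad0\le\Delta u\le k(u).$$
If $0<\delta\le\delta_0(D)$, then $|\nabla u(0)-e|\le81D\delta$.
\end{lemma}

\begin{proof}
Define $G$ by $G''=-8k$, $G(0)=0$, $G'(0)=1$. Then $|G'-1|\le16\delta$ and $0\le t-G(t)\le4\delta t^2$. The function $w=G(u)$ satisfies $\Delta w\le k(u)(2-8|\nabla u|^2)$, so $\Delta w\le0$ wherever $|\nabla u|\ge1/2$. With $\omega(t)=t-t^2/8$, let $N$ be the maximum over $\overline B_1\times\overline B_1$ of
$$E(x,y)=u(y)-w(x)-e\cdot(y-x)-81D\delta\,\omega(|x-y|)-20\delta(|x|^2+|y|^2).$$
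We have $E(0,0)=0$ and $E\le18\delta-20\delta(|x|^2+|y|^2)$. So $0\le N\le18\delta$, and the maximum is attained at an interior point $(x,y)$.

Suppose that $x\ne y$. Then $\nabla w(x)=e+O(\delta)$, so $\Delta w(x)\le0$. Take an orthonormal basis with $e_1$ parallel to $x-y$. The second derivatives of $E$ in the directions $(e_1,-e_1)$ and $(e_i,e_i)$, $i\ge2$, add up to
$$\Delta u(y)-\Delta w(x)+81D\delta-80D\delta>0,$$
which is impossible. So $x=y$, and $N\le4\delta u(x)^2-40\delta|x|^2$. From $E(0,x)\le N$, $E(x,0)\le N$ and $w\le u$, we get $|u(x)|\le N+2|x|$. Therefore $N\le8\delta N^2$, which forces $N=0$. The conclusion follows from $E(0,y)\le0$ as $y\to0$.
\end{proof}

\end{document}
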